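\documentclass[12pt]{iopart}
\usepackage{amssymb}

\def\kb{k_{\mbox{\tiny{B}}}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\ep{\varepsilon}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}

\begin{document}

\title{Threshold of photon condensation in a plasma wave via Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bose condensation of an initially Planckian photon gas is studied with the full nonlinear Kompaneets equation when a plasma wave modulates the kinetic energy of the electrons. For a weak modulation $\ep f(t)$ of general form, the critical ratio of the photon and electron temperatures is proved to be $1+\ep\inf_{0<\sigma\le2}\sigma\int_0^\infty e^{-\sigma t}f(t)\,dt+o(\ep)$. The onset time and the final number of condensed photons are found to leading order. Between the threshold and the mean electron temperature, this number is a power of $\ep$ whose exponent depends on the wave and lies between 2 and 3. For waves of arbitrary amplitude, the exact condensation time of hot photons and the high-frequency threshold are obtained.
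\end{abstract}

\maketitle

\section{Introduction}

The relaxation of a photon gas by Compton scattering on Maxwellian electrons is governed by the kinetic equation of Kompaneets~\cite{KO}. Keeping only the induced scattering, Zel'dovich and Levich~\cite{ZL} found that photons can reach zero energy in a finite time, a process known as Bose condensation. Erochenkova and Chandre~\cite{EC} asked whether this singularity survives when the electrons carry a plasma wave. Here we determine which Planck distributions condense in the presence of a wave, when they do so, and how many photons condense.

As in Ref.~\cite{EC}, the photon distribution $n$ depends only on energy and time, the electron distribution is prescribed, and there is no emission or absorption. The photon energy is $x=\hbar\omega/\kb T_e$. Time is measured in units of $\alpha^{-1}$, where $\alpha=\kb T_e/(m_ecl)$ and $l$ is the Compton range. The collision integral is linear in the electron distribution and invariant under rotations. Its average over the photon directions therefore involves only the isotropic part of that distribution. For isotropic non-relativistic electrons the Kompaneets equation holds with the temperature replaced by two thirds of the mean kinetic energy~\cite{BP}. Writing this quantity as $\theta(t)\kb T_e$, we have
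\be\label{kom}
\frac{\partial n}{\partial t}=\frac1{x^2}\frac{\partial}{\partial x}\left[x^4\left(\theta(t)\frac{\partial n}{\partial x}+n+n^2\right)\right],\qquad n(x,0)=\frac1{e^{x/T}-1},
\ee
where $T=T_{ph}/T_e$ is the parameter $1/\mu$ of Ref.~\cite{EC}. We take Eq.~(\ref{kom}) as our model, with $\theta$ smooth and $0<\theta_-\le\theta\le\theta_+$. The initial number of photons is $N=2\zeta(3)T^3$. The number of condensed photons and the onset time are
$$
N_0(t)=N-\int_0^\infty x^2n(x,t)\,dx,\qquad t_*=\inf\{t:N_0(t)>0\}.
$$

A long-wavelength Langmuir wave of field amplitude $E$ shifts the Maxwellian by the velocity $V=-(eE/m_e\omega_0)\sin\Omega t$, where $\Omega=\omega_0/\alpha$. Hence
\be\label{lang}
\theta(t)=1+\ep\sin^2\Omega t,\qquad \ep=\frac{e^2E^2}{3m_e\omega_0^2\kb T_e}.
\ee
Erochenkova and Chandre treated this wave to first order in $E$, for $n\gg1$ and $n(x,0)=T/x$. They concluded that the wave amplifies the singularity when $T>1$ and produces none when $T\le1$. Their source term is proportional to a component of the change in the photon direction, and its average over all directions is zero. Psaltis and Lamb~\cite{PL} had already shown that terms of first order in $V$ vanish for isotropic radiation. The leading effect of the wave is thus the one in Eq.~(\ref{lang}).

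For $\theta=1$, Escobedo, Herrero and Vel\'azquez~\cite{EHV} proved global existence and uniqueness without a boundary condition at $x=0$, and constructed solutions which lose photons. The closest result to ours is that of Ballew, Iyer, Levermore, Liu and Pego~\cite{BI}, which followed the study of a simplified equation in Ref.~\cite{LLP}. For $\theta=1$ and general initial data they proved that each of two conditions is sufficient for condensation. The {\it mass condition} is $N>2\zeta(3)$. The {\it slope condition} is $s_0=\lim_{x\to0}xn(x,0)>1$, and it implies $t_*\le-\frac12\ln(1-1/s_0)$. For Planck data without a wave, both reduce to $T>1$. With a wave they separate, and in general neither gives the threshold.

In this paper we show that there is a critical value $T_c$ such that $t_*<\infty$ for $T>T_c$ and $t_*=\infty$ for $T<T_c$. Our main result concerns a weak wave of general form,
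\be\label{weak}
\theta=1+\ep f(t),\qquad |f|\le K,\qquad \sup_{t\ge0}\left|\frac1L\int_t^{t+L}f(s)\,ds-\bar f\right|\le\lambda(L),
\ee
where $\lambda$ is bounded and $\lambda(L)\to0$ as $L\to\infty$. This includes finite superpositions of damped and undamped waves. For $0\le\sigma\le2$ we define the continuous functions
\ba
&&m(\sigma)=\sigma\int_0^\infty e^{-\sigma t}f(t)\,dt,\qquad m(0)=\bar f,\nonumber\\
&&\nu(\sigma)=\sqrt{1+4\sigma},\qquad \Gamma(\sigma)=\frac{3\nu-1}2-\sigma,\qquad q(\sigma)=\frac{2\nu}{\Gamma}.\nonumber
\ea
The function $\Gamma$ increases from 1 to 2, and $q$ increases from 2 to 3.

\medskip\noindent
{\bf Theorem.} {\it Assume (\ref{weak}). As $\ep\to0^+$,
\be\label{R1}
T_c=1+\ep b_c+o(\ep),\qquad b_c=\min_{0\le\sigma\le2}m(\sigma),
\ee
uniformly in $f$ for given $K$ and $\lambda$. Now fix $f$ and let $T=1+\ep b$, where $b>b_c$ is not the value of a local minimum of $m$ on $[0,2]$. Let $\sigma_-$ and $\sigma_+$ be the infimum and the supremum of $\{\sigma\in[0,2]:m(\sigma)<b\}$. Then
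\ba
t_*=(1+o(1))\,\frac{\ln(1/\ep)}{\Gamma(\sigma_+)},\label{R2}\\
N_0(\infty)=\ep^{\,q(\sigma_-)+o(1)}\qquad\mbox{if }\ b<\bar f,\label{R3}\\
N_0(\infty)=6\zeta(3)(b-\bar f)\,\ep+o(\ep)\qquad\mbox{if }\ b>\bar f.\label{R4}
\ea}

At most countably many values of $b$ are excluded. To first order in $\ep$, the inequalities $b>m(0)$ and $b>m(2)$ are the analogues of the mass and slope conditions. They are the two ends of a continuous family of sufficient conditions, and Eq.~(\ref{R1}) says that this family is complete to first order.

Section~\ref{s2} treats waves of arbitrary amplitude. Section~\ref{s3} proves the theorem and applies it to Eq.~(\ref{lang}).

\section{Solution of Eq.~(\ref{kom}) in the case of a wave of arbitrary amplitude}\label{s2}

\subsection{Cumulative distribution}

We count the photons below energy $x$, condensate included:
$$
M(x,t)=N-\int_x^\infty y^2n(y,t)\,dy,\qquad N_0(t)=M(0^+,t).
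$$
A related description was used for a bosonic Fokker--Planck equation in Ref.~\cite{CHR}. With no flux at infinity, Eq.~(\ref{kom}) becomes
\be\label{M}
\cP[M]\equiv M_t-\theta AM-x^2M_x-(M_x)_+^2=0,\qquad A=x^2\partial_x^2-2x\partial_x,
\ee
where $p_+=\max(p,0)$. In \ref{appA} we show that there is a unique bounded classical solution with $M\to N$ as $x\to\infty$, locally uniformly in $t$. It is non-negative and non-decreasing in $x$.

We call a bounded continuous function an {\it upper barrier} if at each point it is touched from above by a smooth function with $\cP\ge0$ at that point. {\it Lower barriers} are defined symmetrically. The minimum of two upper barriers is an upper barrier, and constants may be added to barriers. We also prove in \ref{appA} that a lower barrier stays below an upper barrier if it is below it initially and at $x=\infty$. No condition at $x=0$ is needed. Comparison with constants shows that $N_0$ is non-decreasing.

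Let $U_T(x)=\int_0^xy^2(e^{y/T}-1)^{-1}dy$ and $U=U_1$. We introduce
$$
\rho=\frac{x^2}{4\sinh^2(x/2)},\quad \beta=x\coth\frac x2-2,\quad k_0=x^2\rho,\quad h_0=\int_0^xy\rho(y)\,dy .
$$
The function $\beta=-x\rho'/\rho$ is positive, increasing and $O(x^2)$ at zero. We have $h_\infty\equiv h_0(\infty)=6\zeta(3)$ and
\be\label{hk}
2h_0-k_0=\int_0^xy\rho\beta\,dy\ge0 .
\ee
Direct computation gives $\partial_TU_T=T^2h_0(x/T)$, $AU_T=-T^3k_0(x/T)$ and $TAU_T+x^2U_T'+U_T'^2=0$. Hence, for any positive function $s(t)$,
\be\label{planck}
\cP[U_s]=s^2\left[\dot s\,h_0(x/s)-s(s-\theta)k_0(x/s)\right].
\ee
In particular $U_T$ is an upper barrier when $T\le\theta_-$, and then there is no condensation.

Conversely, a sufficient concentration of photons forces condensation:
\be\label{nuc}
M(x_0,t_0)\ge\Lambda x_0^2,\quad \Lambda\ge128\theta_+\quad\Longrightarrow\quad N_0(t_0+8/\Lambda)\ge\Lambda x_0^2/4 .
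\ee
To prove this, take $t_0=0$, $M_0=\Lambda x_0^2$, $u=\Lambda x_0/4$ and
$$
\phi=M_0-F-\left(\frac{u^2}4+4\theta_+M_0\right)t,\qquad F=M_0\exp\left(1-\frac{x+ut}{x_0}\right).
$$
We have $\phi\le M$ initially and at infinity. With $y=x/x_0$, we find $-A\phi=(y^2+2y)F\le4M_0$ and $uF/x_0-F^2/x_0^2\le u^2/4$. Therefore $\cP[\phi]\le0$. Finally $\phi(0,8/\Lambda)\ge M_0(1-e^{-1}-3/8)>M_0/4$.

\subsection{Condensation time}

Let $s$ solve $\dot s=2s(s-\theta)$ with $s(0)=T$. It diverges at the time $t_R$ given by
\be\label{tR}
2T\int_0^{t_R}\exp\left(-2\int_0^t\theta(t')\,dt'\right)dt=1,
\ee
and we set $t_R=\infty$ if there is no such time. We claim that
\be\label{exact}
t_*\le t_R\quad\mbox{for all }T,\qquad t_*=t_R\quad\mbox{for }T\ge\theta_+ .
\ee
The inequality is the time-dependent version of the slope condition of Ref.~\cite{BI}. For $\theta=1$, $t_R$ is the singular time found in Ref.~\cite{EC}.

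Take $\phi=sx^2/2-Dx^3$ with $\dot D=6sD+s/2$ and $D(0)=1/6$. Then $\phi\le U_T$ initially, because $(e^y-1)^{-1}\ge1/y-1/2$. We have $A\phi=-sx^2$ and $(\phi_x)_+^2\ge s^2x^2-6sDx^3$. Where $\phi\ge0$ we also have $x^2\phi_x\ge-sx^3/2$. So $\max(\phi,0)$ is a lower barrier for $t<t_R$. If $t_R<\infty$, Eq.~(\ref{nuc}) applies near $t_R$ with $\Lambda=s(t)/4$ and $x_0$ small. It gives $t_*\le t+32/s(t)\to t_R$.

If $T\ge\theta_+$, then $s\ge\theta_+$ for $t<t_R$. By Eqs.~(\ref{hk}) and (\ref{planck}), $U_s$ is an upper barrier, and so $N_0=0$ before $t_R$. This proves Eq.~(\ref{exact}).

By comparison, $M$ is non-decreasing in $T$. Since $t_R<\infty$ for $T>\theta_+$, the threshold $T_c$ exists and lies in $[\theta_-,\theta_+]$.

\subsection{Rapid oscillations}

Suppose that $g(t)=\int_0^t(\theta-\bar\theta)\,dt'$ satisfies $|g|\le\gamma$ for some constant $\bar\theta$. Then
\be\label{fast}
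|T_c-\bar\theta|\le C\gamma,
\ee
where $C$ depends only on $\theta_\pm$. It suffices to consider small $\gamma$. Equation~(\ref{tR}) has a solution when $T>\bar\theta e^{2\gamma}$, which gives the upper bound on $T_c$.

For the lower bound, put $\tau=\bar\theta-C_2\gamma$, $\psi=x^2/(1+x)^2$ and $Z=gAU_\tau-C_1\gamma\psi$. The term $\dot gAU_\tau$ cancels the oscillating part of $\cP[U_\tau]$, and
$$
\cP[U_\tau+Z]\ge C_2\gamma\tau^3k_0(x/\tau)-\cM Z-Z_x^2,\qquad \cM=\theta A+(x^2+2U_\tau')\partial_x .
$$
For $\tau\in[\theta_-/2,\theta_+]$ we have $|\cM AU_\tau|+|\cM\psi|\le C\psi$. Since $\cM\psi\to2$ at infinity, $\cM\psi\ge\psi$ for $x$ larger than some $R$. Choose $C_1=C+1$. For small $\gamma$ we have $Z_x^2\le\gamma\psi$, so the right-hand side is non-negative for $x\ge R$. For $x\le R$ the ratio $k_0(x/\tau)/\psi$ is bounded below, and a large $C_2$ gives the same conclusion. The upper barrier $U_\tau+Z$ vanishes at $x=0$. It dominates $U_T$ initially and at infinity when $T\le\tau-C_3\gamma$, because $\partial_TU_T/\psi$ is bounded below. This proves Eq.~(\ref{fast}).

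For the wave (\ref{lang}) we obtain $T_c=1+\ep/2+O(\ep/\Omega)$, uniformly for $\ep$ in any bounded interval.

\section{Photon distribution in the case of a weak plasma wave}\label{s3}

We now assume (\ref{weak}) and set $T=1+\ep b$. We first compute the linear response of the Planck distribution. It cannot be used everywhere, since at low energies it becomes as large as the distribution itself after a time of order $\ln(1/\ep)$. We therefore turn it into barriers for the nonlinear equation. Below, $C$ denotes constants independent of $\ep$, $x$ and $t$, and $\ep$ is taken small after all other parameters have been fixed.

\subsection{Linear response}

Inserting $U+\ep v$ into Eq.~(\ref{M}) gives
\be\label{res}
\ep^{-1}\cP[U+\ep v]=v_t-\cL v+fk_0-\ep fAv-\ep\vartheta v_x^2 .
\ee
Here $0\le\vartheta\le1$, with $\vartheta=1$ where $U'+\ep v_x\ge0$, and
$$
\cL v=Av+(x^2+2U')v_x=x^2v_{xx}+x\beta v_x=x^2\rho\,(v_x/\rho)_x .
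$$
The initial condition is $U_T=U+\ep bh_0+O(\ep^2h_0)$. Let $h$ solve $h_t=\cL h$ with $h(x,0)=h_0$, and let $k=h_t$. The solution of $d_t=\cL d-fk_0$ with $d(x,0)=bh_0$ is
\be\label{d}
d=bh-W,\qquad W(x,t)=\int_0^tf(s)\,k(x,t-s)\,ds .
\ee

As in the theory of fronts invading an unstable state~\cite{vS}, we follow the perturbation along rays. For $0\le\sigma\le2$, the {\it ray} $\sigma$ is the curve $x=e^{-\nu(\sigma)t}$. Let $\Sigma(x,t)$ be the label of the ray through $(x,t)$, with $\Sigma=2$ for $x<e^{-3t}$ and $\Sigma=0$ for $x>e^{-t}$. Let $G(x)=\int_0^x\rho\,dy$ and $H=h_\infty G/G(\infty)$, so that $\cL H=0$. The following properties are proved in \ref{appB}.

\begin{itemize}
\item[(a)] $h_0\le h\le H\le C\min(x,1)$, $\ 0\le h_t\le2h$ and $0\le xh_x\le2h$. As $t\to\infty$, $h\to H$ uniformly. As $x\to\infty$, $h\to h_\infty$ and $W\to0$, locally uniformly in $t$.
\item[(b)] For $v=h$ and $v=W$, $\ |v|+|xv_x|+|Av|\le Ch$.
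\item[(c)] On the ray $\sigma$, uniformly in $\sigma$, $\ e^{\Gamma(\sigma)t-o(t)}\le h/x^2\le Ce^{\Gamma(\sigma)t}$. For fixed $S$, $h(x,t+S)/h(x,t)\to e^{\sigma S}$ along this ray.
\item[(d)] As $t\to\infty$ and $x\to0$ in any manner, $h/h_0\to\infty$ and
\be\label{ratio}
d(x,t)=\left[b-m(\Sigma(x,t))+o(1)\right]h(x,t),
\ee
uniformly in $f$ for given $K$ and $\lambda$.
\end{itemize}
Equation~(\ref{ratio}) explains the threshold: the ray $\sigma$ carries an excess of photons when $b>m(\sigma)$, and this excess grows relative to $U\approx x^2/2$ at the rate $\Gamma(\sigma)$.

For any $v$ which obeys the bound in (b), the last two terms of Eq.~(\ref{res}) are $O(\ep h)$ and $O(\ep h^2/x^2)$ respectively. The last term is non-positive. So $v=d-C\ep(1+t)h$, with $C$ large, gives a lower barrier for $t\le\ep^{-1/2}$, and
\be\label{low}
M\ge U+\ep d-C\ep^2(1+t)h\qquad(x>0,\ t\le\ep^{-1/2}).
\ee
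For upper barriers we fix $0<a<1/6$ and put $\kappa(t)=\ep^a(1+t)$. The term $\dot\kappa h=\ep^ah$ absorbs both errors, so that
\be\label{up}
\cP[U+\ep(d+\kappa h)]\ge0\quad\mbox{where }\ \ep h\le\ep^{2a}x^2\ \mbox{ and }\ t\le\ln(1/\ep).
\ee
This remains true if a fixed multiple of $h(x,t+S)$ is added to $d$. By (a), $h\le e^{2t}x^2/2$. Hence
\be\label{short}
M\le U+\ep(d+\kappa h)\qquad\left(x>0,\ t\le{\textstyle\frac12}(1-3a)\ln(1/\ep)\right).
\ee
We shall also use $U_-=U_{1-K\ep}$. It is an upper barrier by Eq.~(\ref{planck}), it vanishes at $x=0$, and $U-C_0\ep h_0\le U_-\le U$ for some constant $C_0$.

\subsection{Condensation above the threshold}\label{above}

Suppose that $m(\sigma)\le b-3\eta$ for some $\sigma\in[0,2]$ and $\eta>0$. Let $x_0$ be the point of the ray $\sigma$ at time $t=(1+a)\ln(1/\ep)/\Gamma(\sigma)$. By (c), (d) and Eq.~(\ref{low}),
$$
M(x_0,t)\ge\ep\eta h(x_0,t)\ge\ep^{-a+o(1)}x_0^2 .
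$$
Equation~(\ref{nuc}) with $\Lambda=256$ then gives
\be\label{cond}
t_*\le(1+a)\frac{\ln(1/\ep)}{\Gamma(\sigma)}+1,\qquad N_0(\infty)\ge x_0^2=\ep^{(1+a)q(\sigma)} .
\ee
This proves the upper bound on $T_c$ in Eq.~(\ref{R1}). Letting $a\to0$, with $\sigma\to\sigma_+$ or $\sigma\to\sigma_-$, we obtain the upper bound in Eq.~(\ref{R2}) and the lower bound in Eq.~(\ref{R3}).

\subsection{Absence of condensation below the threshold}\label{below}

Suppose that $m\ge b+5\eta$ on $[0,\sigma_1]$, where $0<\sigma_1\le2$. We construct an upper barrier which is valid for all large times. By (d), there are $X_2$ and $t_0$, with $X_2\ge e^{-t_0}$, such that
\be\label{neg}
d\le-4\eta h,\quad \eta h\ge(C_0+1)h_0\qquad(x\le X_2,\ t\ge t_0,\ \Sigma\le\sigma_1).
\ee
For a source $Q$, the function
\be\label{inv}
w[Q](x)=\int_0^x\rho(y)\int_0^y\frac{Q(y')}{k_0(y')}\,dy'\,dy
\ee
solves $\cL w=Q$. The function $w=w[h_0]$ is $O(x^2)$ at zero, and $w'=O(x^{-2})$ at infinity. So $w+|xw'|+|Aw|\le Ch_0$. Choose $\eta'>0$ with $\eta'w\le\eta h_0$, and set
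$$
v=d+2\eta h-\eta'w+h_0(X_2)\ \ge\ d+\eta h .
$$
At $x=X_2$, Eq.~(\ref{neg}) gives $U+\ep v<U_-$ for all $t\ge t_0$. Since $|v-h_0(X_2)|\le Cx$, there is a fixed $X_1<X_2$ at which $U+\ep v>U_-$ for all $t$. For $x\ge X_1$, Eq.~(\ref{res}) gives
$$
\ep^{-1}\cP[U+\ep v]\ge\eta'h_0(X_1)-C\ep>0 .
$$
Consequently
$$
B=\left\{\begin{array}{ll}U_-,&x\le X_1,\\ \min(U_-,U+\ep v),&X_1\le x\le X_2,\\ U+\ep v,&x\ge X_2,\end{array}\right.
$$
is an upper barrier for $t\ge t_0$, and it vanishes at $x=0$. By Eq.~(\ref{neg}),
\be\label{B}
U+\ep(d+\eta h)\le B\qquad(t\ge t_0,\ \Sigma\le\sigma_1).
\ee
In particular $B\ge N$ at $x=\infty$.

If $b<b_c$, we can take $\sigma_1=2$, and Eq.~(\ref{B}) holds for all $x$. Equation~(\ref{short}) gives $M\le B$ at time $t_0$, hence at all later times. Thus $N_0\equiv0$. The constants used here and in Section~\ref{above} depend on $f$ only through $K$ and $\lambda$, and we may assume $|b|\le K+1$. This completes the proof of Eq.~(\ref{R1}).

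\subsection{Onset time}

If $\sigma_+=2$, the lower bound in Eq.~(\ref{R2}) follows from Eq.~(\ref{short}). Otherwise take $\sigma_+<\sigma_1<\sigma_2<2$. Since $b$ is not the value of a local minimum, $m\ge b+5\eta$ on $[\sigma_1,2]$ for some $\eta>0$. Choose $S$ such that $\eta e^{(\sigma_2-\sigma_1)S}>|b|+K$, and set
$$
v=d+\kappa h+\eta e^{-\sigma_1S}h(x,t+S),\qquad t_1=(1-3a)\frac{\ln(1/\ep)}{\Gamma(\sigma_2)} .
$$
By (c) and (d), there is a fixed $t_0$ such that the following holds for $t_0\le t\le t_1$. Where $\Sigma\ge\sigma_1$, we have $d\le-4\eta h$ and $\eta h>C_0h_0$. On the ray $\sigma_1$, we have $v\le-\eta h$, so $U+\ep v<U_-$. On the ray $\sigma_2$, we have $v>0$, because $|d|\le(|b|+K)h$. So $U+\ep v>U_-$ there.

By (a), $h/x^2$ is non-increasing in $x$. Hence (c) gives $\ep h\le C\ep^{3a}x^2$ for $x\ge e^{-\nu(\sigma_2)t}$ and $t\le t_1$, and Eq.~(\ref{up}) applies in this region. We obtain an upper barrier on $[t_0,t_1]$ by taking $U_-$ at energies below the ray $\sigma_2$, $U+\ep v$ above the ray $\sigma_1$, and the minimum of the two in between. It dominates $M$ at infinity, and at time $t_0$ by Eq.~(\ref{short}). Therefore $t_*\ge t_1$. Letting $a\to0$ and $\sigma_2\to\sigma_+$ proves Eq.~(\ref{R2}).

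\subsection{Number of condensed photons}

Let $\chi$ be a smooth non-decreasing function, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. We write $\chi_X(x)=\chi(x/X)$.

{\it The case $b<\bar f$.} Take any $\sigma_1\in(0,2)$ such that $m>b$ on $[0,\sigma_1]$, and let $B$ be the barrier of Section~\ref{below}. Put
$$
t_1=(1-3a)\frac{\ln(1/\ep)}{\Gamma(\sigma_1)},\qquad X=e^{-\nu(\sigma_1)t_1},\qquad \Phi=U+\ep\chi_X(d+\kappa h).
$$
By (a) and (c), $\ep h\le C\ep^{3a}\max(x,X)^2$ for $t\le t_1$. For $x\ge2X$, Eq.~(\ref{up}) gives $\cP[\Phi]\ge0$. For $x\le2X$, Eq.~(\ref{res}) and (b) give $\cP[\Phi]=O(\ep h+\ep^2h^2/X^2)=o(X^2)$. So $\Phi+X^2(1+t)$ is an upper barrier on $[0,t_1]$. It dominates $M$ initially and at infinity, hence on this whole time interval.

At time $t_1$ we have $\Phi\le B+X^2$. This follows from Eq.~(\ref{B}) for $x\ge X$, and from $U-U_-\le C_0\ep X^2$ for $x\le X$. Thus $M\le B+X^2(2+t_1)$ at time $t_1$ and afterwards, so that
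\be\label{small}
N_0(\infty)\le(2+t_1)\,\ep^{(1-3a)q(\sigma_1)} .
\ee
Letting $a\to0$ and $\sigma_1\to\sigma_-$ proves Eq.~(\ref{R3}). Equation~(\ref{small}) also shows that $N_0(\infty)=o(\ep)$ for every $b<\bar f$.

{\it The case $b>\bar f$.} Let $M'$ and $N'$ correspond to some $b'<\bar f$. Comparison gives $M\le M'+N-N'$, so $N_0(\infty)\le\ep h_\infty(b-b')+o(\ep)$. Letting $b'\to\bar f$ gives the upper bound in Eq.~(\ref{R4}).

For the lower bound, write $d=\Delta h-\hat W$ with $\Delta=b-\bar f$ and $\hat W=W-\bar fh$. Fix $0<\eta<\Delta/2$, and let
$$
Q=\delta\left[h_0+X^{-1}(1-\chi_{2X})k_0\right].
$$
By Eq.~(\ref{inv}), $0\le w[Q]\le C\delta$ uniformly in $X$. We fix $\delta$ so that $w[Q]\le\eta/4$.

By (a) and (d), $|\hat W|/X$ is arbitrarily small on $[X/2,4X]$ when $X$ is small and $t\ge t_0(X)$. Since $x^2\hat W_{xx}=O(x)$ by (b), interpolation shows that $\hat W_x$ is then arbitrarily small on $[X,2X]$. We can therefore fix $X$ and $t_0$, independent of $\ep$, such that for $t\ge t_0$
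\ba
&&\left|(1-\chi_X)fk_0+\cL(\chi_X\hat W)-\chi_X\cL\hat W\right|\le Q-\delta h_0,\nonumber\\
&&\Delta(H-h)+(1-\chi_X)|\hat W|\le\eta/4 .\nonumber
\ea
Let $\xi(t)=c_1\ep(t-t_0)$, and consider, as long as $\xi\le\Delta-2\eta$,
$$
v=(\Delta-\eta-\xi)H+\xi h_\infty-\eta-\chi_X\hat W+w[Q].
$$
We have $v\le d-\eta/2$ at $t=t_0$ and at $x=\infty$. So $U+\ep v\le M$ there, by Eq.~(\ref{low}) and $N=U(\infty)+\ep bh_\infty+O(\ep^2)$. Equation~(\ref{res}) gives
$$
\ep^{-1}\cP[U+\ep v]\le-\delta h_0+\ep\left(c_1h_\infty+K|Av|-\vartheta v_x^2\right).
$$
For $x\le X$ we have $v_x\ge\eta H'(X)\equiv c_2>0$, $\vartheta=1$ and $|Av|\le Cx$. With $c_1=c_2^2/(2h_\infty)$, the bracket is negative on a fixed interval $(0,x_1]$. For $x\ge x_1$ it is bounded above, and the term $-\delta h_0$ dominates. Hence $U+\ep v$ is a lower barrier. Its final value at $x=0$ gives $N_0(\infty)\ge\ep[(\Delta-2\eta)h_\infty-\eta]$. Letting $\eta\to0$ proves Eq.~(\ref{R4}), and with it the theorem.

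\subsection{Application to the Langmuir wave}

For $f=\sin^2\Omega t$ we find $m(\sigma)=2\Omega^2/(\sigma^2+4\Omega^2)$. Therefore
$$
T_c=1+\frac{\ep}{2}\,\frac{\Omega^2}{1+\Omega^2}+o(\ep),
$$
uniformly for $\Omega$ bounded away from zero. There are three regimes for $T_{ph}/T_e=1+\ep b$.
\begin{itemize}
\item If $b<\Omega^2/[2(1+\Omega^2)]$, no photon ever condenses. This includes photons hotter than $T_e$, which would condense without the wave. The wave thus suppresses the condensation, in contrast with the amplification found in Ref.~\cite{EC}.
\item If $\Omega^2/[2(1+\Omega^2)]<b<1/2$, condensation begins at $t_*\sim\frac12\ln(1/\ep)$. The final number of condensed photons is $\ep^{q(\sigma_-)+o(1)}$, with $\sigma_-=2\Omega\sqrt{1/(2b)-1}$. The exponent decreases continuously from 3 to 2 across this window.
\item If $b>1/2$, the onset time is the same to leading order, and the whole excess $6\zeta(3)(b-1/2)\ep$ over the Planck number at the mean temperature condenses.
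\end{itemize}

The intermediate rays can determine the threshold when the electron energy varies on the Compton time scale. For $f=\sin^2(\Omega t-\pi/4)$ we have $m(\sigma)=1/2-\Omega\sigma/(\sigma^2+4\Omega^2)$. If $\Omega<1$, the minimum $b_c=1/4$ is attained at $\sigma=2\Omega$, and it is smaller than both $m(0)$ and $m(2)$. For $1/4<b<m(2)$ the photons condense although $t_R=\infty$ and their number is below the Planck number at the mean temperature. Equations~(\ref{R2}) and (\ref{R3}) then hold with
$$
\sigma_\pm=\Omega\,\frac{1\pm\sqrt{1-4(1-2b)^2}}{1-2b}.
$$
This condensation cannot be seen in solutions of the form $n=s(t)/x$.

\section*{Conclusion}

We have determined the effect of a weak plasma wave on the condensation of Planckian photons from the complete nonlinear equation~(\ref{kom}), for all energies and all times. The shift of the threshold is the smallest exponentially weighted average of the modulation, over rates between 0 and 2. The mass and slope conditions correspond to the two extreme rates. The largest rate for which $m(\sigma)<b$ fixes the onset time, and below the mean temperature the smallest one fixes the size of the condensate. At finite amplitude we obtained the exact condensation time for $T\ge\theta_+$ and the threshold for rapid oscillations. The threshold for a modulation which is both strong and slow remains open.

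\appendix

\section{Comparison and existence for Eq.~(\ref{M})}\label{appA}

Let $M^-$ and $M^+$ be lower and upper barriers on $[t_0,t_1]$. Assume that $M^-\le M^+$ at $t_0$ and that $\limsup_{x\to\infty}\sup_t(M^--M^+)\le0$. For $\eta>0$ put
$$
\Pi=\eta e^{(4\theta_++1)t}(1+1/x).
$$
If $M^--M^+-\Pi$ is positive somewhere, it attains its maximum at a point with $0<x<\infty$ and $t>t_0$. Let $\phi^\pm$ be the touching functions there, and $Z=\phi^--\phi^+$. Then $Z_t\ge\Pi_t$, $Z_x=\Pi_x<0$ and $Z_{xx}\le\Pi_{xx}$. In particular $(\phi^-_x)_+^2\le(\phi^+_x)_+^2$. Since $A(1/x)=4/x$, we get
$$
0\ge\cP[\phi^-]-\cP[\phi^+]\ge\Pi_t-\theta A\Pi>0,
$$
a contradiction. Letting $\eta\to0$ gives $M^-\le M^+$, and hence uniqueness. The same proof applies to $v_t=\cL v$, because $\cL-A$ is a non-negative multiple of $\partial_x$.

For existence, consider Eq.~(\ref{M}) on $[1/R,R]$, with $M_x^2$ in place of $(M_x)_+^2$ and with boundary values 0 and $N$. Take smooth non-decreasing initial data which are constant near both ends, equal to $U_T$ on $[2/R,R/2]$, and at least $U_T$ on $[R/2,R]$. The equation is uniformly parabolic with quadratic growth in the gradient, and the maximum principle gives $0\le M\le N$. Such a problem has a classical solution, whose interior derivative estimates depend only on this bound and on the local data~\cite[Ch.~V]{LSU}.

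The derivative $M_x$ solves a linear parabolic equation and is non-negative initially and at both ends, so $M_x\ge0$. For $\tau>\max(T,\theta_+)$ and large $R$, Eq.~(\ref{planck}) and the maximum principle give $M\ge N-U_\tau(\infty)+U_\tau(x)$. A subsequence therefore converges as $R\to\infty$ to a solution with the required properties.

\section{Estimates for the linear response of Eq.~(\ref{d})}\label{appB}

{\it Proof of (a).} We have $\cL h_0=k_0$ and $\cL k_0=[2-(x\beta)']k_0\le2k_0$. Let $j$ be the bounded solution of $j_t=\cL j$ with initial value $\cL k_0$, obtained as a limit of Dirichlet problems on $[1/R,R]$. Comparison gives $|j|\le Ce^{2t}/x$. The functions $k=k_0+\int_0^tj\,dt'$ and $h=h_0+\int_0^tk\,dt'$ solve the same equation. This defines $h$ and gives the limits at $x=\infty$. By comparison and Eq.~(\ref{hk}),
\be\label{jk}
0\le k\le2h,\qquad j\le2k .
\ee
Since $\rho$ decreases, $x\rho\le G$. For $p\ge1$ it follows that
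\be\label{Gp}
\cL G^p=p(p-1)G^{p-2}x^2\rho^2\le p(p-1)G^p .
\ee

As a function of $G$, $h_0$ is convex, so $h_0\le H$. Hence $h_0\le h\le H$. The increasing limit of $h$ is a stationary solution between $h_0$ and $H$, so it equals $H$. The convergence is uniform by Dini's theorem on $[0,\infty]$.

Put $z=\ln x$, $P=h_z/h$ and $r=k/h\in[0,2]$. Since $\cL h\ge0$, $h$ is a convex function of $G$ vanishing at zero. Therefore $P\ge x\rho/G>0$. The equation $h_t=h_{zz}+(\beta-1)h_z$ reads
\be\label{ric}
P_z=r+P-P^2-\beta P .
\ee
Thus $P_z\le(2-P)(1+P)$. If $P>2$ at some point, $P$ would diverge at a finite smaller $z$. So $P\le2$.

\medskip\noindent
{\it Proof of (b).} By Eq.~(\ref{jk}), $|j|\le4k-j$. Hence $\int_0^t|j|\,dt'\le4(h-h_0)+k_0\le4h$. This gives $|W|\le Kh$ and $|\cL W|\le4Kh$, with no assumption on $\dot f$. So $|v|+|\cL v|\le Ch$ for both $v=h$ and $v=W$.

For $x\le1$, the operator $\cL$ has bounded coefficients in $z$, and $h$ varies by at most a factor $e^2$ over a unit interval of $z$. Interpolation gives $|v_z|+|v_{zz}|\le Ch$. For $x\ge1$, $h$ lies between two positive constants. Integrating $(v_x/\rho)_x=\cL v/k_0$ from 1 gives $v_x=O(x^{-2})$, and then $Av=\cL v-(x^2+2U')v_x=O(1)$.

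\medskip\noindent
{\it Proof of (c).} Let $p=(1+\nu)/2\in[1,2]$, so that $\sigma=p(p-1)$. Since $h_0\le CG^p$, Eq.~(\ref{Gp}) gives $h\le Ce^{\sigma t}x^p$. On the other hand $h_t\ge h_{zz}-h_z$, so $h\ge\frac12h_0(1)\,{\rm erfc}[(t-z)/(2\sqrt t)]$. At $z=-\nu t$ these two bounds give
\be\label{ld}
e^{-p^2t-o(t)}\le h\le Ce^{-p^2t}.
\ee
This is the first part of (c), because $2\nu-p^2=\Gamma$.

Next we show that $r$ is non-increasing in $x$. Initially $r=k_0/h_0$ decreases from 2 to 0 with negative derivative, because $k_0'/h_0'=2-\beta$ is strictly decreasing. By Eqs.~(\ref{hk}) and (\ref{Gp}), $0\le2h-k\le Ce^{12t}G^4$. So $r\to2$ as $x\to0$, and also $r\to0$ as $x\to\infty$, locally uniformly in $t$. By Sturm's theorem~\cite{An}, the number of zeros of a solution of a linear parabolic equation on an interval cannot increase while the solution does not vanish at the ends. Applied to $k-r_0h$ on $[1/R,R]$, it shows that $r(\cdot,t)$ takes each value $r_0\in(0,2)$ exactly once. Hence $r$ is monotone.

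Take $1\le\nu_1<\nu_2\le3$ and $I=[-\nu_2t,-\nu_1t]$. By Eq.~(\ref{ld}), the mean of $P$ over $I$ tends to $\bar p=(2+\nu_1+\nu_2)/4$. Also $\beta\to0$ uniformly on $I$. Suppose that, along a sequence of times, $r\ge p'(p'-1)$ at the right end of $I$, with $p'>\bar p$. The same inequality then holds throughout $I$. For $\bar p<p''<p'$, Eq.~(\ref{ric}) bounds $P_z$ below by a positive constant wherever $P\le p''$. So $P\ge p''$ on $I$, apart from a segment of bounded length. This contradicts the value of the mean.

In the same way, using $P\le2$, we exclude $r\le p'(p'-1)$ at the left end of $I$ with $1\le p'<\bar p$. Letting $\nu_2-\nu_1\to0$, we find that $r\to\sigma$ on every ray $0<\sigma<2$. Since $r$ is monotone and lies in $[0,2]$,
\be\label{r}
\sup_{x>0}|r(x,t)-\Sigma(x,t)|\to0\qquad(t\to\infty).
\ee
Integrating $r=\partial_t\ln h$ in time gives the second part of (c).

\medskip\noindent
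{\it Proof of (d).} For fixed $t$, $h/h_0\to e^{2t}$ as $x\to0$, because $r\to2$. Since $h$ increases with $t$, this proves $h/h_0\to\infty$. Integration by parts gives
$$
|m(\sigma)-\bar f|\le\sigma^2\int_0^\infty e^{-\sigma L}L\lambda(L)\,dL\to0\qquad(\sigma\to0).
$$
So the functions $m$ with given $K$ and $\lambda$ are equicontinuous on $[0,2]$. It is therefore enough to consider sequences $x_i\to0$, $t_i\to\infty$ and $f_i$ with $\Sigma(x_i,t_i)\to\sigma$, and to show that $W/h-m(\sigma)\to0$ along a subsequence.

Suppose that $\sigma>0$. By Eq.~(\ref{r}), $k(x_i,t_i-s)/h(x_i,t_i)\to\sigma e^{-\sigma s}$ for each $s\ge0$. These functions are non-negative, their integrals over $[0,t_i]$ are at most 1, and the limit has integral 1. By Fatou's and Scheff\'e's lemmas they converge in $L^1$. The claim follows from Eq.~(\ref{d}).

Suppose that $\sigma=0$. The ratio $Y=W/h$ satisfies $|Y|\le K$ and
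$$
Y_t=Y_{zz}+(2P-1+\beta)Y_z+fk_0/h .
$$
On every bounded neighbourhood of $(\ln x_i,t_i)$, the functions $r$, $\beta$ and $k_0/h$ tend to zero. There $P\to1$, by Eq.~(\ref{ric}) and $x\rho/G\le P\le2$. By interior parabolic estimates~\cite{LSU}, a subsequence of the translates of $Y$ converges locally uniformly to a bounded solution of $Y_t=Y_{zz}+Y_z$ on the whole plane. By Liouville's theorem for the heat equation, this solution is a constant $Y_\infty$. To identify it, we average $W(x,t+\tau)=\int_0^{t+\tau}f(t+\tau-s)k(x,s)\,ds$ over $0\le\tau\le L$ and use (\ref{weak}):
$$
\left|\frac1L\int_0^LW(x,t+\tau)\,d\tau-\bar f\,(h-h_0)\right|\le\lambda(L)h+K\,[h(x,t+L)-h],
$$
where $h=h(x,t)$. We divide by $h$ and pass to the limit, using Eq.~(\ref{r}). This gives $\limsup|Y_\infty-\bar f_i|\le\lambda(L)$. Letting $L\to\infty$ completes the proof.

\section*{References}
\begin{thebibliography}{99}
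\bibitem{KO} Kompaneets A S 1957 {\it Sov. Phys. JETP} {\bf 4} 730
\bibitem{ZL} Zel'dovich Ya B and Levich E V 1969 {\it Sov. Phys. JETP} {\bf 28} 1287
\bibitem{EC} Erochenkova G and Chandre C 2015 Photon plasma-wave interaction via Compton scattering, arXiv:1511.08091
\bibitem{BP} Brown L S and Preston D L 2012 Leading relativistic corrections to the Kompaneets equation, arXiv:1201.5606, Eq.~(1.1); the statement goes back to Brown L S 1990 {\it Ann. Phys. (NY)} {\bf 200} 190
\bibitem{PL} Psaltis D and Lamb F K 1997 {\it Astrophys. J.} {\bf 488} 881 (arXiv:astro-ph/9706017)
\bibitem{EHV} Escobedo M, Herrero M A and Vel\'azquez J J L 1998 {\it Trans. Amer. Math. Soc.} {\bf 350} 3837
\bibitem{BI} Ballew J, Iyer G, Levermore C D, Liu H and Pego R L 2022 Global dynamics and photon loss in the Kompaneets equation, arXiv:2208.09755
\bibitem{LLP} Levermore C D, Liu H and Pego R L 2016 {\it SIAM J. Math. Anal.} {\bf 48} 2454 (arXiv:1512.06780)
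\bibitem{CHR} Carrillo J A, Hopf K and Rodrigo J L 2020 {\it Adv. Math.} {\bf 360} 106883 (arXiv:1901.11098)
\bibitem{vS} van Saarloos W 2003 {\it Phys. Rep.} {\bf 386} 29
\bibitem{LSU} Ladyzhenskaya O A, Solonnikov V A and Ural'tseva N N 1968 {\it Linear and Quasi-linear Equations of Parabolic Type} (Providence, RI: American Mathematical Society)
\bibitem{An} Angenent S 1988 {\it J. Reine Angew. Math.} {\bf 390} 79
\end{thebibliography}

\end{document}
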